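\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\def\conv{\mathop\mathrm{conv}\nolimits}
\def\Real{\mathop\mathrm{Re}\nolimits}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\V{\mathrm{V}}
\def\W{\mathrm{W}}
\def\A{\mathrm{A}}
\def\p{\mathrm{p}}
\def\cir{\mathrm{R}}
\def\inr{\mathrm{r}}
\def\im{\mathrm{i}}
\def\e{\mathrm{e}}

\numberwithin{equation}{section}

\begin{document}

\title{Roots of Steiner polynomials by dissection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henk and Hern\'andez Cifre proved that the roots of the Steiner polynomial
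of a $1$-tangential body satisfy a conjecture going back to Teissier and
Sangwine-Yager. Their proof rests on a theorem of Favard and on a
Bonnesen-style inequality. We replace both by cutting a set into pieces and
translating the pieces, so that nothing about mixed volumes is needed beyond
Steiner's formula. We also prove their results on the failure of the
conjecture for other bodies by exact calculations of a few lines.
\end{abstract}

\maketitle

\section{Introduction}

We write $\K^n$ for the family of convex bodies (non-empty compact convex
sets) in $\R^n$, $n\geq2$, and $\K^n_0$ for those with interior points. The
unit ball is $B_n$, and $\V$ is Lebesgue measure. For $K,E\in\K^n$ there is a
polynomial
\begin{equation}\label{eq:steiner}
f(K,E,s)=\sum_{i=0}^n\binom{n}{i}\W_i(K;E)\,s^i,
\end{equation}
the {\em relative Steiner polynomial}, such that $f(K,E,s)=\V(K+sE)$ for
$s\geq0$ \cite[s.~5.1]{Sch}. The numbers $\W_i(K;E)$ are the {\em relative
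quermassintegrals}. By homogeneity of the volume,
$f(E,K,s)=s^nf(K,E,1/s)$, and the outermost quermassintegrals are
$\W_0(K;E)=\V(K)$ and $\W_n(K;E)=\V(E)$.

For $K,E\in\K^n_0$, the {\em relative inradius} $\inr(K;E)$ is the largest
$r$ for which a translate of $rE$ fits into $K$, and the {\em relative
circumradius} $\cir(K;E)$ is the least $R$ for which a translate of $RE$
covers $K$. Clearly $\inr(K;E)\leq\cir(K;E)$ and
\begin{equation}\label{eq:reciprocal}
\inr(E;K)=1/\cir(K;E).
\end{equation}

When $n=2$, classical results of Bonnesen and Blaschke say that $f(K,E,s)$
has real roots and that both $-\cir(K;E)$ and $-\inr(K;E)$ lie between them.
Teissier \cite{Te} asked for an analogue in higher dimensions, and his
problem led Sangwine-Yager \cite{SY} to the following statement.

\begin{conjecture}\label{co:SY}
The real parts $a_1\leq\dots\leq a_n$ of the complex roots of $f(K,E,s)$
satisfy
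\[
a_1\leq-\cir(K;E)\leq-\inr(K;E)\leq a_n\leq0.
\]
\end{conjecture}

Following \cite{HHC}, we call the first, third and last of these inequalities
the {\em circumradius bound}, the {\em inradius bound} and the {\em
negativity property}. The main purpose of this note is an elementary proof of
the following theorem of Henk and Hern\'andez Cifre. The definition of
tangential bodies is recalled in Section~\ref{s:tangential}.

\begin{theorem}[{\cite[Theorem 1.1]{HHC}}]\label{t:cap}
Conjecture \ref{co:SY} holds whenever $K\in\K^n_0$ is a $1$-tangential body
of $E\in\K^n_0$.
\end{theorem}

The original proof imports two results. One is Favard's theorem \cite{Fav},
\cite[Theorem 6.6.16]{Sch} on the quermassintegrals of tangential bodies,
whose standard proof uses mixed area measures. It gives the polynomial, and
hence the roots, in closed form. The other is an inequality of Sangwine-Yager
\cite[Corollary 22]{SY}, a form of Diskant's refinement \cite{Di} of
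Minkowski's first inequality. It gives the circumradius bound.

We keep the closed form of the roots from \cite{HHC}, but use neither of
these results. Nor do we use the Brunn--Minkowski inequality, inner parallel
bodies, area measures or approximation by polytopes. Apart from
\eqref{eq:steiner}, the proof needs only nearest points, supporting
half-spaces and the countable additivity of volume.

The same paper shows that each of the three properties can fail. We reprove
these statements as well, beginning with the negativity property.

\begin{theorem}[{\cite[Theorem 1.2]{HHC}}]\label{t:two}
For some $2$-tangential body $K$ of $B_{15}$, the polynomial $f(K,B_{15},s)$
has a root in the open right half-plane.
\end{theorem}

In \cite{HHC} the root is found by computer or by the Routh--Hurwitz
criterion, for a limiting polynomial of degree $15$. Here it is enough to
evaluate a polynomial and its derivative at one point. The two radius bounds
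fail already in $\R^3$.

\begin{theorem}[{\cite[Theorem 1.3]{HHC}}]\label{t:circ}
For some $K\in\K^3_0$, every root $\gamma$ of $f(K,B_3,s)$ satisfies
$\Real(\gamma)>-\cir(K;B_3)$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.1]{HHC}}]\label{c:inr}
For some $K\in\K^3_0$, every root $\gamma$ of $f(B_3,K,s)$ satisfies
$\Real(\gamma)<-\inr(B_3;K)$.
\end{corollary}

The example of \cite{HHC} is built from a lens whose area is computed
numerically. Ours is built from a curve with a trigonometric support
function, and needs only $3.14<\pi<\sqrt{10}$.

Later work has determined the range of the negativity property: it holds for
all pairs of bodies when $n\leq9$ \cite{HHC2}, and fails for some pairs when
$n\geq10$ \cite{HHS}. Further counterexamples are given in \cite{Ka} for the
negativity property and in \cite{HCS} for the inradius bound. We know of no
other published proof of Theorem~\ref{t:cap}.

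Section~\ref{s:volume} contains two lemmas on nested convex bodies. Theorems
\ref{t:cap} and \ref{t:two} are proved in Section~\ref{s:tangential}, and
Theorem~\ref{t:circ} and its corollary in Section~\ref{s:radii}.

\section{Bounds for differences of convex bodies}\label{s:volume}

Throughout this section $K,E\in\K^n_0$ and $E\subseteq K$. The first lemma
will give the circumradius bound.

\begin{lemma}\label{l:cut}
Let $0<t<1$. If $E$ contains no translate of $tK$, then
\[
(1-t)^n\,\V(K)\leq\V(K\setminus E).
\]
\end{lemma}

\begin{proof}
Write $E$ as the intersection of a sequence of closed half-spaces
$H_1,H_2,\dots$, and let $y_j$ be a point of $K$ that is farthest in the
direction of the outer normal of $H_j$. Then
\[
x+tK\subseteq H_j\quad\text{if and only if}\quad x+ty_j\in H_j.
\]
For every $x$ there is, by hypothesis, a first index $j$ for which this
fails. Sorting the points by this index partitions $(1-t)K$ into Borel sets
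$A_1,A_2,\dots$. If $x\in A_j$, then $x+ty_j$ lies in $(1-t)K+tK=K$, it lies
in $H_1,\dots,H_{j-1}$, and it does not lie in $H_j$. The translates
$A_j+ty_j$ are therefore pairwise disjoint subsets of $K\setminus E$, and we
add their volumes.
\end{proof}

\begin{remark}
The inequality of Lemma \ref{l:cut} is not new. If $\V(K)=1$, Diskant's
inequality \cite{Di}, \cite[s.~6.2]{Sch} states that
$\inr(E;K)\geq x-(x^n-\V(E))^{1/n}$, where $x^{n-1}=\W_{n-1}(K;E)$. The right
side decreases in $x$, and $x\leq1$, so the lemma follows. We have not seen
the direct proof above elsewhere.
\end{remark}

Next we compare $K+sE$ with the larger body $(1+s)K$. For $s>0$ put
$D_s=(1+s)K\setminus(K+sE)$. By \eqref{eq:steiner},
\begin{equation}\label{eq:defect}
\V(D_s)=\sum_{i=1}^n\binom{n}{i}\bigl(\W_0(K;E)-\W_i(K;E)\bigr)\,s^i.
\end{equation}
We describe $D_s$ by nearest points, as in the classical derivation of
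Steiner's formula. Let $h(K,u)=\max_{x\in K}\langle x,u\rangle$ be the support
function of $K$, and let $F(K,u)$ be the set of points where the maximum is
attained. For $z\notin E$, let $u(z)$ be the unit vector pointing to $z$ from
the nearest point of $E$. It depends continuously on $z$, and
$\langle z,u(z)\rangle=h\bigl(E,u(z)\bigr)+\mathrm{dist}(z,E)$. Hence
\[
Z=\bigl\{z\in\R^n\setminus E:\langle z,u(z)\rangle\leq h\bigl(K,u(z)\bigr)\bigr\}
\]
is a bounded Borel set, and
\begin{equation}\label{eq:miss}
h\bigl(K,u(z)\bigr)>h\bigl(E,u(z)\bigr)\quad\text{for }z\in Z.
\end{equation}

\begin{lemma}\label{l:near}
Every $w\in D_s$ has the form $w=x+sz$ with $z\in Z$ and
$x\in F\bigl(K,u(z)\bigr)$.
\end{lemma}

\begin{proof}
Choose $x\in K$ and $y\in E$ minimizing $|w-x-sy|$, and put $z=(w-x)/s$. Then
$z\notin E$, and $y$ is the point of $E$ nearest to $z$. Likewise $x$ is the
point of $K$ nearest to $w-sy=x+s(z-y)$. So $x\in F(K,u)$ for
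$u=(z-y)/|z-y|=u(z)$. Finally, $w\in(1+s)K$ gives
\[
h(K,u)+s\langle z,u\rangle=\langle w,u\rangle\leq(1+s)\,h(K,u),
\]
that is, $z\in Z$.
\end{proof}

\section{Tangential bodies and their roots}\label{s:tangential}

The normal cone of $K$ at $x$ is $N(K,x)=\{u\in\R^n:x\in F(K,u)\}$. A body
$K\supseteq E$ is a {\em $p$-tangential body} of $E$ if every support plane
of $K$ that does not support $E$ meets $K$ only in $(p-1)$-singular points
\cite[s.~2.2]{Sch}. Written out, the condition is
\begin{equation}\label{eq:def}
\dim N(K,x)\geq n-p+1\quad\text{whenever }h(K,u)>h(E,u)\text{ and }x\in F(K,u).
\end{equation}
For $p=1$ it says that these points $x$ are {\em vertices} of $K$, i.e., have
$n$-dimensional normal cones. A convex body has at most countably many
vertices, because normal cones at distinct points have disjoint interiors.

The following formula is the part of Favard's theorem that is relevant for
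$p=1$.

\begin{proposition}\label{p:formula}
If $K\in\K^n_0$ is a $1$-tangential body of $E\in\K^n_0$, then
\[
f(K,E,s)=\V(K)\,(1+s)^n-\V(K\setminus E)\,s^n.
\]
\end{proposition}

\begin{proof}
Let $z\in Z$. By \eqref{eq:miss} and \eqref{eq:def}, the set
$F\bigl(K,u(z)\bigr)$ consists of vertices. Being convex and countable, it is
a single vertex. Thus the Borel sets $Z_x=\{z\in Z:u(z)\in N(K,x)\}$, where
$x$ runs over the vertices of $K$, partition $Z$. By Lemma~\ref{l:near}, the
sets $x+sZ_x$ cover $D_s$, so
\[
0\leq\V(D_s)\leq s^n\,\V(Z)\quad\text{for all }s>0.
\]
Letting $s\to0$, we see that all terms of \eqref{eq:defect} with $i<n$
vanish. Hence $\V(D_s)=\bigl(\V(K)-\V(E)\bigr)s^n$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cap}]
Define $\theta\in[0,1)$ by $\V(K\setminus E)=\theta^n\,\V(K)$. By
Proposition~\ref{p:formula}, the roots of
$f(K,E,s)=\V(K)\bigl((1+s)^n-(\theta s)^n\bigr)$ are
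\[
\gamma_\omega=\frac{-1}{1-\theta\omega},\qquad\omega^n=1.
\]
All denominators have positive real part, so $a_n<0$. Since the $n$-th roots
of unity sum to zero, one of them has $\Real(\omega)\leq0$. For this one
$|\gamma_\omega|\leq1\leq\inr(K;E)$, so $a_n\geq-\inr(K;E)$. Finally, for
$0<t<1-\theta$, Lemma~\ref{l:cut} shows that $E$ contains a translate of
$tK$, so $\cir(K;E)\leq1/t$. Letting $t\to1-\theta$ gives
$a_1\leq\gamma_1=-1/(1-\theta)\leq-\cir(K;E)$.
\end{proof}

We turn to $2$-tangential bodies. As in \cite{HHC}, the plan is to find one
whose last two quermassintegrals are small compared with its volume. The next
lemma says how small is enough. Its proof uses the logarithmic derivative, as
in the Gauss--Lucas theorem.

\begin{lemma}\label{l:root}
If $\alpha<1$ and $0\leq\beta\leq10^{-3}$, then
\[
g(\mu)=(1+\mu)^{15}-15(1-\beta)\,\mu-(1-\alpha)
\]
has a root with positive real part.
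\end{lemma}

\begin{proof}
Take $\mu_0=\im/\sqrt3$, so that $1+\mu_0=(2/\sqrt3)\,\e^{\im\pi/6}$. Then
\begin{align*}
-g(\mu_0)&=(1-\alpha)+\Bigl(15(1-\beta)-\frac{2^{15}}{3^7}\Bigr)\frac{\im}{\sqrt3},\\
g'(\mu_0)&=15\Bigl((4/3)^7\,\e^{\im\pi/3}-(1-\beta)\Bigr).
\end{align*}
Since $2^{15}/3^7=32768/2187<14.985\leq15(1-\beta)$ and $(4/3)^7>2$, both
numbers lie in the open first quadrant. If $\mu_1,\dots,\mu_{15}$ are the
roots of $g$, it follows that
\[
0<\Real\frac{g'(\mu_0)}{-g(\mu_0)}
=\sum_{j=1}^{15}\Real\frac{1}{\mu_j-\mu_0}
=\sum_{j=1}^{15}\frac{\Real(\mu_j)}{|\mu_j-\mu_0|^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Let $e_1,\dots,e_{15}$ be the standard basis, let $\lambda=1000\cdot15!$, and
put
\[
Q=\conv\{\pm\lambda e_1,\pm\lambda e_2\},\qquad K=\conv(Q\cup B_{15}).
\]
Suppose that $h(K,u)>|u|$ and $x\in F(K,u)$. Then $x\in F(Q,u)$, and since
$\langle x,u\rangle>0$, the point $x$ lies on the union $\Gamma$ of the four
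sides of the square $Q$. The cone $N(Q,x)$ therefore has dimension at least
$14$, and it contains $u$. Its vectors $v$ near $u$ satisfy
$\langle x,v\rangle>|v|$, so they belong to $N(K,x)$. Thus
$\dim N(K,x)\geq14$, and $K$ is a $2$-tangential body of $B_{15}$.

Now apply Lemma~\ref{l:near} with $E=B_{15}$. In view of \eqref{eq:miss}, it
gives $D_s\subseteq\Gamma+sZ$. As $\Gamma$ consists of four segments and $Z$
is bounded, $\V(D_s)=O(s^{14})$ for $s\to0$. By \eqref{eq:defect},
$\W_i(K;B_{15})=\V(K)$ for $i\leq13$. Consequently
$\mu^{15}f(K,B_{15},1/\mu)=\V(K)\,g(\mu)$, with $g$ as in Lemma~\ref{l:root}
and
\[
\alpha=\frac{\V(B_{15})}{\V(K)}<1,\qquad\beta=\frac{\W_{14}(K;B_{15})}{\V(K)}.
\]
Since $K\subseteq\lambda B_{15}$, the monotonicity of mixed volumes
\cite[s.~5.1]{Sch} gives
$0\leq\W_{14}(K;B_{15})\leq\lambda\V(B_{15})\leq2^{15}\lambda$. Also, $K$
contains the crosspolytope with vertices
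$\pm\lambda e_1,\pm\lambda e_2,\pm e_3,\dots,\pm e_{15}$, of volume
$2^{15}\lambda^2/15!$. Hence $\beta\leq15!/\lambda=10^{-3}$. So $g$ has a
root in the open right half-plane, and its reciprocal is the required root of
$f(K,B_{15},s)$.
\end{proof}

\section{Failure of the two radius bounds}\label{s:radii}

The idea of thickening a planar body is taken from \cite{HHC}; we change the
planar body. Recall that a smooth $2\pi$-periodic function $h$ with $h+h''>0$
is the support function of a planar convex body, whose perimeter and area are
\[
\p=\int_0^{2\pi}h\,d\varphi,\qquad
\A=\frac12\int_0^{2\pi}\bigl(h^2-(h')^2\bigr)\,d\varphi.
\]
Let $L\subset\R^2\subset\R^3$ be the body with $h(\varphi)=5+\cos2\varphi$.
Here $h+h''=5-3\cos2\varphi>0$, $\p=10\pi$ and $\A=47\pi/2$, and the width of
$L$ in direction $e_1$ is $12$. Put $K=L+B_3\in\K^3_0$. Its width in that
direction is $14$, so
\begin{equation}\label{eq:seven}
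\cir(K;B_3)\geq7.
\end{equation}

\begin{lemma}\label{l:disc}
All roots of $f(K,B_3,s)$ lie in the open disc $|s+7/2|<7/2$.
\end{lemma}

\begin{proof}
For $s>0$, the section of $L+sB_3$ at height $\tau\in[-s,s]$ has area
$\A+\p\rho+\pi\rho^2$, where $\rho=\sqrt{s^2-\tau^2}$. Integration gives
\[
f(L,B_3,s)=2\A s+\frac{\pi}{2}\,\p s^2+\frac{4\pi}{3}s^3
=\frac{4\pi}{3}\,s\Bigl(s^2+\frac{15\pi}{4}s+\frac{141}{4}\Bigr).
\]
The discriminant $225\pi^2/16-141$ of the quadratic factor is negative,
because $\pi^2<10$. So both of its roots $\zeta$ have
$\Real(\zeta)=-15\pi/8$ and $|\zeta|^2=141/4$. Using $\pi>3.14$, we get
\[
|\zeta+3|^2=\frac{141-45\pi}{4}+9<9.
\]
Thus all three roots of $f(L,B_3,s)$ lie in the disc $|s+3|\leq3$, and none
equals $-6$. Since $f(K,B_3,s)=f(L,B_3,s+1)$, the roots of $f(K,B_3,s)$ lie in
the disc $|s+4|\leq3$, and none equals $-7$. Apart from the point $-7$, this
disc is contained in $|s+7/2|<7/2$.
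\end{proof}

\begin{proof}[Proof of Theorem \ref{t:circ} and Corollary \ref{c:inr}]
Let $\gamma$ be a root of $f(K,B_3,s)$. By Lemma~\ref{l:disc} and
\eqref{eq:seven}, $\Real(\gamma)>-7\geq-\cir(K;B_3)$, which proves the
theorem. The inequality $|\gamma+7/2|<7/2$ can also be written as
$|\gamma|^2<-7\Real(\gamma)$. With \eqref{eq:seven} and \eqref{eq:reciprocal}
it gives
\[
\Real(1/\gamma)<-1/7\leq-\inr(B_3;K).
\]
The numbers $1/\gamma$ are exactly the roots of $f(B_3,K,s)$, and the
corollary follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Di} V.~I. Diskant, A generalization of Bonnesen's inequalities,
{\em Soviet Math. Dokl.} {\bf 14} (1973), 1728--1731.

\bibitem{Fav} J. Favard, Sur les corps convexes, {\em J. Math. Pures Appl.
(9)} {\bf 12} (1933), 219--282.

\bibitem{HHC} M. Henk and M.~A. Hern\'andez Cifre, Notes on the roots of
Steiner polynomials, {\em Rev. Mat. Iberoam.} {\bf 24} (2008), 631--644;
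arXiv:math/0703373.

\bibitem{HHC2} M. Henk and M.~A. Hern\'andez Cifre, On the location of roots
of Steiner polynomials, {\em Bull. Braz. Math. Soc.} {\bf 42} (2011),
153--170.

\bibitem{HHS} M. Henk, M.~A. Hern\'andez Cifre and E. Saor\'\i n, Steiner
polynomials via ultra-logconcave sequences, {\em Commun. Contemp. Math.}
{\bf 14} (2012); arXiv:1112.4741.

\bibitem{HCS} M.~A. Hern\'andez Cifre and E. Saor\'\i n, Differentiability of
quermassintegrals: a classification of convex bodies, {\em Trans. Amer. Math.
Soc.} {\bf 366} (2014), 591--609.

\bibitem{Ka} V. Katsnelson, On H.~Weyl and J.~Steiner polynomials,
{\em Complex Anal. Oper. Theory} {\bf 3} (2009), 147--220; arXiv:0803.2346.

\bibitem{SY} J.~R. Sangwine-Yager, Bonnesen-style inequalities for Minkowski
relative geometry, {\em Trans. Amer. Math. Soc.} {\bf 307} (1988), 373--382.

\bibitem{Sch} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory},
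Cambridge University Press, Cambridge, 1993.

\bibitem{Te} B. Teissier, Bonnesen-type inequalities in algebraic geometry I.
Introduction to the problem, in {\em Seminar on Differential Geometry}, Ann.
of Math. Stud. 102, Princeton University Press, 1982, 85--105.

\end{thebibliography}

\end{document}
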